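\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{asm}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}

\begin{document}

\title{A Short Proof of the Error Estimates for\\
Recombining Tree Approximations of Optimal Stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Bayraktar, Dolinsky and Guo constructed a binomial and a trinomial recombining tree for the
optimal stopping of a one dimensional diffusion with absorbing barriers. They proved that each
tree gives the value, and a stopping rule, with error $O(n^{-1/4})$. We give a short proof of
both theorems under the original hypotheses. The main step is to interpolate the step counter
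of the binomial tree by a quadratic function of the martingale in which the tree is embedded.
The errors in time and in space then form one It\^o process with a small noise coefficient,
and this process is estimated path by path.
\end{abstract}

\noindent\textbf{Keywords.} American options, optimal stopping, recombining trees,
Skorokhod embedding, rate of convergence.

\section{Introduction}\label{sec:1}

The price of an American option in a local volatility model is the value of an optimal stopping
problem for a diffusion. With a finite maturity it has to be computed numerically, and a tree is
practical for this purpose only if it recombines. Bayraktar, Dolinsky and Guo \cite{BDG}
constructed two such trees and embedded them in the diffusion along stopping times. They proved
that a tree with $n$ steps gives the value up to $O(n^{-1/4})$, and that its optimal rule,
transferred to the diffusion, is optimal up to the same order. This note gives a simpler proof
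of these results, for the same trees and the same stopping rules.

\emph{The binomial scheme} is a correlated random walk, of the kind whose weak limits were
studied in \cite{GS}. It is embedded in the martingale part of the diffusion, so it drifts away
from the diffusion in space as well as in time, and each error feeds the other. This is the main
difficulty in \cite{BDG}. Our observation is that every step of the embedding ends when a
martingale $U$ leaves a \emph{symmetric} interval. The value of $U^2$ at the end of a step is
therefore known at its start, and an affine function of $U^2$ interpolates the time of the tree
exactly. With this clock the two errors form a continuous process $e$ satisfying
\[
de_t=O(n^{-1/2}+|e_t|)\,dt+O(n^{-1/2})\,dW_t .
\]
Gronwall's inequality, applied to each path, then bounds both errors at once.

\emph{The trinomial scheme} samples the diffusion itself and allows measurable coefficients.
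Only the error in time has to be estimated, which takes a few lines.

\medskip
\textbf{Comparison with earlier proofs.}
The proof for the binomial scheme in \cite[Section 3]{BDG} rests on three lemmas. The first
bounds all moments of the spatial error. It uses three families of remainder terms, conditional
moments of all orders of the step durations, and a discrete Gronwall inequality. The second
returns to these terms to bound the error in time. The third treats the barriers by Girsanov's
theorem, a tail estimate and a conditional H\"older inequality. We do not know of another proof
for this scheme. Trinomial trees were later applied to Dynkin games in \cite{DG,Go}, and the
proof in \cite{Go} refers to \cite{BDG} for its estimates.

Several ingredients below are taken from earlier work. The use of embeddings to compare stopping
problems goes back at least to \cite{LR,Ki}. From \cite{BDG} we keep the constructions, the map
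from continuous to discrete stopping times, and the device of discarding the event on which the
error exceeds the margin left at the barriers. For Brownian motion our clock reduces to the
classical formula for the discretization error of the quadratic variation, which is familiar from
the analysis of Euler schemes \cite{JP,Fu,FO}. The Doob decomposition of the embedding times used
for the trinomial scheme is the argument of \cite[Section 4]{BDG}; see also \cite{AKU}.

The simplifications are the following.
\begin{itemize}
\item One application of It\^o's formula and one pathwise estimate replace the first two lemmas.
The binomial proof uses no moment bound for the duration of a step.
\item An explicit supermartingale replaces the change of measure at the barriers.
\item Both theorems follow from one comparison lemma, which needs only first moments of the errors.
\end{itemize}

Section~\ref{sec:2} describes the schemes and states Theorems~\ref{thm:bin} and~\ref{thm:tri}.
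They are proved in Sections~\ref{sec:3} and~\ref{sec:4}. No result of \cite{BDG} is used.

\section{Preliminaries and Main Results}\label{sec:2}

\subsection{The Setup}

Let $W$ be a Brownian motion with respect to a filtration $\{\F_t\}_{t\ge0}$ satisfying the
usual conditions, and let $Y$ be an adapted solution of
\begin{equation}\label{sde}
dY_t=\sigma(Y_t)\,dW_t+\mu(Y_t)\,dt,\qquad Y_0=x .
\end{equation}
Fix barriers $-\infty\le B<x<C\le\infty$ and put
\[
\zeta=\inf\{t:Y_t\notin(B,C)\},\qquad X_t=Y_{t\wedge\zeta}.
\]
The reward $f:[0,T]\times\mathbb R\to\mathbb R_+$ satisfies
\begin{equation}\label{lip}
|f(t,y)-f(s,z)|\le L\big((1+|y|)|t-s|+|y-z|\big).
\end{equation}
With $\mathcal T$ the set of stopping times with values in $[0,T]$, the quantity to be computed is
\[
V=\sup_{\tau\in\mathcal T}\E f(\tau,X_\tau).
\]

Throughout, $n$ is large and $h=T/n$, and we mostly omit $n$ from the notation. Constants
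implied by $O(\cdot)$ are deterministic and do not depend on $n$, the step, the time, or the
stopping times involved. We write $\|\mu\|$ and $\|\sigma\|$ for the suprema of $|\mu|$ and
$|\sigma|$ over $(B,C)$. They are finite under either assumption below. By the It\^o isometry,
integrable stopping times $\varsigma,\tau$ satisfy
\begin{equation}\label{inc}
\E|X_\tau-X_\varsigma|\le\|\mu\|\,\E|\tau-\varsigma|+\|\sigma\|\,(\E|\tau-\varsigma|)^{1/2},
\qquad\text{and}\qquad \E X_\tau^2=O(1)\ \text{ if }\tau\le2T .
\end{equation}

We use backward induction in the following form \cite[Chapter I]{PS}. Let $\{\Xi_k\}_{k=0}^n$ be
a finite Markov chain with respect to a filtration $\{\mathcal G_k\}$, with transition operator
$P$ and deterministic $\Xi_0$. Let $Z_k=\pi(\Xi_k)$ for some real function $\pi$, and set
\begin{equation}\label{dp}
\begin{gathered}
J_n=f(T,\pi(\cdot)),\qquad J_k=\max\{f(kh,\pi(\cdot)),\,PJ_{k+1}\},\\
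\eta^*=\min\{k:J_k(\Xi_k)=f(kh,Z_k)\}.
\end{gathered}
\end{equation}
Then $J_0(\Xi_0)$ is the maximum of $\E f(\eta h,Z_\eta)$ over all $\{\mathcal G_k\}$-stopping
times $\eta\le n$, and $\eta^*$ attains it. In particular, the value and the rule are the same
for every filtration in which the chain is Markov with operator $P$.

\subsection{The Binomial Scheme}\label{sec:bin}

\begin{asm}\label{asm:bin}
On $(B,C)$ the functions $\mu$ and $\sigma$ are bounded and Lipschitz, and
$\underline\sigma:=\inf_{(B,C)}\sigma>0$.
\end{asm}

\textbf{The tree.}
The walk starts at $Z_0=x$ and moves by $Z_{k+1}=Z_k+\sqrt h\,\xi_{k+1}$, with $\xi_{k+1}=\pm1$,
until it reaches one of the points
\begin{align*}
B_n&=x+\sqrt h\,\min\{j\in\mathbb Z:\ j\ge-n-1,\ x+j\sqrt h>B+h^{1/3}\},\\
C_n&=x+\sqrt h\,\max\{j\in\mathbb Z:\ j\le n+1,\ x+j\sqrt h<C-h^{1/3}\}.
\end{align*}
Put $N=n\wedge\min\{k:Z_k\in\{B_n,C_n\}\}$. From step $N$ on, the pair $(Z_k,\xi_k)$ is frozen.
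Two facts about the barriers follow from their definition.
\begin{itemize}
\item[(B1)] If $|y-Z_k|\le h^{1/3}$ for some $k$, then $y\in(B,C)$.
\item[(B2)] If $N<n$, then $|Z_N-b|\le h^{1/3}+\sqrt h\le 2h^{1/3}$ for some finite $b\in\{B,C\}$.
\end{itemize}
Set $\xi_0=1$ and $Z_{-1}=x-\sqrt h$. Define $\alpha_k$ for $k\le N$, and $u_k,r_k$ for $k<N$, by
\[
\alpha_k=\frac{\sigma^2(Z_{k-1})-1}{2},\qquad
u_k=\sqrt h\,\alpha_k\xi_k+h\mu(Z_k),\qquad r_k=\sqrt h\,(1+\alpha_{k+1}).
\]
Since $\alpha_{k+1}-\alpha_k=O(\sqrt h)$,
\begin{equation}\label{var}
r_k^2-u_k^2=h(1+2\alpha_{k+1})+h(\alpha_{k+1}^2-\alpha_k^2)+O(h^{3/2})
=h\sigma^2(Z_k)+O(h^{3/2}).
\end{equation}
Hence $|u_k|<r_k$ for large $n$. Given the past, and for $k<N$, the next step is
\begin{equation}\label{trans}
\xi_{k+1}=\pm1\quad\text{with probability}\quad\tfrac12\,(1\pm u_k/r_k).
\end{equation}
As $Z_{k-1}=Z_k-\sqrt h\,\xi_k$, the pair $\Xi_k=(Z_k,\xi_k)$ is a Markov chain. Let $V_n$ and
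$\eta_n^*$ be its value and optimal rule, given by \eqref{dp}.

\medskip
\textbf{The embedding.}
Let $M_t=\int_0^t\sigma(Y_s)\,dW_s$. The construction in \cite{BDG} takes the volatility of $M$
to be bounded away from zero, also after time $\zeta$. We assume only that
$\langle M\rangle_\infty=\infty$ a.s., and Remark~\ref{rem:outside} removes even this.
Put $\theta_0=0$. On $\{k<N\}$ define
\begin{equation}\label{emb}
U^k_t=u_k+M_t-M_{\theta_k},\qquad
\theta_{k+1}=\inf\{t>\theta_k:|U^k_t|=r_k\},\qquad
\xi_{k+1}=U^k_{\theta_{k+1}}/r_k .
\end{equation}
On $\{k\ge N\}$ put $\theta_{k+1}=\theta_k+h$. These times are finite, because a continuous local
martingale with infinite quadratic variation leaves every bounded interval. Optional stopping
gives $\E(\xi_{k+1}\mid\F_{\theta_k})=u_k/r_k$ on $\{k<N\}$. So $(Z_k,\xi_k)$ is a Markov chain
with respect to $\{\F_{\theta_k}\}$ with transitions \eqref{trans}. We use this version from now on.

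\medskip
\textbf{The first theorem.}
\begin{thm}[{\cite[Theorem 2.1]{BDG}}]\label{thm:bin}
Let Assumption~\ref{asm:bin} hold and put $\tau_n^*=T\wedge\theta_{\eta_n^*}$. Then
\[
|V-V_n|=O(n^{-1/4})\qquad\text{and}\qquad V-\E f(\tau_n^*,X_{\tau_n^*})=O(n^{-1/4}).
\]
\end{thm}

\subsection{The Trinomial Scheme}\label{sec:tri}

\begin{asm}\label{asm:tri}
On $(B,C)$ the functions $\mu$, $\sigma$ and $1/\sigma$ are bounded and measurable.
\end{asm}

The mesh is $a=\bar\sigma\sqrt h$. Here $\bar\sigma=\bar\sigma(n)$ is bounded in $n$, exceeds
$\|\sigma\|+\sqrt h\,\|\mu\|$, and is such that $(x-B)/a$ and $(C-x)/a$ belong to
$\mathbb N\cup\{\infty\}$. This is possible when $x,B,C$ are rational or infinite, as in \cite{BDG}.

\medskip
\textbf{One step.}
Let $z\in(x+a\mathbb Z)\cap(B,C)$ and $A\in(0,a]$, and suppose that $X_\varsigma=z$ at a stopping
time $\varsigma$. A \emph{step of radius $A$} waits until $|X-z|=A$, and then until
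$X\in\{z-a,z,z+a\}$. Call its end $\kappa$. On $[z-a,z+a]$ define
\[
p_z(y)=\int_z^y\exp\Big(-\int_z^v\frac{2\mu(w)}{\sigma^2(w)}\,dw\Big)dv,\qquad
\psi_z(y)=\int_z^y p_z'(v)\int_z^v\frac{2\,dw}{p_z'(w)\sigma^2(w)}\,dv .
\]
The operator $g\mapsto\frac12\sigma^2g''+\mu g'$ sends $p_z$ to $0$ and $\psi_z$ to $1$, almost
everywhere. Both functions have Lipschitz derivatives, so It\^o's formula applies to them, by the
It\^o--Tanaka and occupation times formulas \cite[Section VI.1]{RY}. Thus $p_z(X)$ is a bounded
martingale during the step, and
\begin{equation}\label{dur}
t-\varsigma=\psi_z(X_t)-\int_\varsigma^t\psi_z'(X_s)\sigma(X_s)\,dW_s,\qquad\varsigma\le t\le\kappa .
\end{equation}
As $\psi_z$ is bounded, \eqref{dur} shows that $\kappa-\varsigma$ is integrable. Given
$\F_\varsigma$, optional stopping shows that the step ends at $z\pm a$ with probability
$q^\pm(z,A)$ and has mean duration $m(z,A)$, where
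\begin{gather*}
q^\pm(z,A)=\frac{1}{|p_z(z\pm a)|}\Big(\frac1{p_z(z+A)}+\frac1{|p_z(z-A)|}\Big)^{-1},\\
m(z,A)=q^+(z,A)\,\psi_z(z+a)+q^-(z,A)\,\psi_z(z-a).
\end{gather*}

\textbf{The tree and its embedding.}
The scheme uses any radii $\hat A(z)\in(0,a]$ such that
\begin{equation}\label{cal}
m(z,\hat A(z))=h+O(h^{3/2})\quad\text{uniformly in }z .
\end{equation}
Such radii exist, even with no error term. Indeed, $m(z,\cdot)$ is continuous and tends to $0$
at $0$. Moreover \eqref{inc}, applied to a weak solution started at $z$, gives
$a\le\|\mu\|\,m(z,a)+\|\sigma\|\,m(z,a)^{1/2}$. By the choice of $\bar\sigma$ this forces $m(z,a)>h$.

Put $\vartheta_0=0$. If $X_{\vartheta_k}\in(B,C)$, let $\vartheta_{k+1}$ be the end of the step of
radius $\hat A(X_{\vartheta_k})$ that starts at $\vartheta_k$. Otherwise put
$\vartheta_{k+1}=\vartheta_k+h$. By the formula for $q^\pm$, the sequence $X_{\vartheta_k}$ is a
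Markov chain with respect to $\{\F_{\vartheta_k}\}$. Let $\tilde V_n$ and $\tilde\eta_n^*$ be its
value and optimal rule, given by \eqref{dp}.

\medskip
\textbf{The second theorem.}
\begin{thm}[{\cite[Theorem 2.2]{BDG}}]\label{thm:tri}
Let Assumption~\ref{asm:tri} hold and put $\tilde\tau_n^*=T\wedge\vartheta_{\tilde\eta_n^*}$. Then
\[
|V-\tilde V_n|=O(n^{-1/4})\qquad\text{and}\qquad
V-\E f(\tilde\tau_n^*,X_{\tilde\tau_n^*})=O(n^{-1/4}).
\]
\end{thm}

\section{Proof of Theorem \ref{thm:bin}}\label{sec:3}

We begin with a comparison that serves both schemes.

\begin{lem}\label{lem:comp}
Let $0=\theta_0\le\dots\le\theta_n$ be any finite stopping times, and let $Z_k$ be bounded and
$\F_{\theta_k}$-measurable. Let $\mathbb T$ be the set of $\{\F_{\theta_k}\}$-stopping times with
values in $\{0,\dots,n\}$, and suppose that $v=\max_{\eta\in\mathbb T}\E f(\eta h,Z_\eta)$ is
attained at $\eta^*$. Fix $R\in[T,\infty]$ and put $\bar\theta_k=R\wedge\theta_k$ and
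$\delta=\max_k|\bar\theta_k-kh|$. If
\begin{equation}\label{hyp}
\E\delta=O(h^{1/2})\qquad\text{and}\qquad
\sup_{\eta\in\mathbb T}\E|X_{\bar\theta_\eta}-Z_\eta|=O(h^{1/4}),
\end{equation}
then $|V-v|=O(h^{1/4})$, and $V-\E f(\tau^*,X_{\tau^*})=O(h^{1/4})$ for $\tau^*=T\wedge\theta_{\eta^*}$.
\end{lem}

\begin{proof}
Call $\tau\in\mathcal T$ and $\eta\in\mathbb T$ \emph{matched} if $|\tau-\eta h|\le h+\delta$.
For such a pair, $\E|\tau-\bar\theta_\eta|$ and $\E|\tau-\eta h|^2\le T\,\E|\tau-\eta h|$ are both
$O(h^{1/2})$. By \eqref{lip}, the Cauchy--Schwarz inequality, \eqref{inc} and \eqref{hyp},
\begin{align*}
\E|f(\tau,X_\tau)-f(\eta h,Z_\eta)|
&\le L\,\E\big[(1+|X_\tau|)\,|\tau-\eta h|+|X_\tau-X_{\bar\theta_\eta}|+|X_{\bar\theta_\eta}-Z_\eta|\big]\\
&=O(h^{1/4}).
\end{align*}
Every $\tau$ is matched with $\eta=n\wedge\min\{k:\theta_k\ge\tau\}\in\mathbb T$. Indeed,
$\tau\le\bar\theta_\eta\le\eta h+\delta$ if $\eta<n$, and
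$\tau>\bar\theta_{\eta-1}\ge\eta h-h-\delta$ if $\eta>0$, while the remaining bounds follow from
$0\le\tau\le T$. Hence $V\le v+O(h^{1/4})$. Also $\eta^*$ is matched with
$\tau^*=T\wedge\bar\theta_{\eta^*}$. Hence $v-O(h^{1/4})\le\E f(\tau^*,X_{\tau^*})\le V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bin}]
By \eqref{dp}, the embedded walk has $v=V_n$ and we may take $\eta^*=\eta_n^*$. It remains to
check \eqref{hyp}, which we do with $R=2T$. Let $\Lambda$ and $G=\{\Lambda<h^{1/3}\}$ be as in
Lemma~\ref{lem:clock} below. Then
\[
\E\Lambda=O(h^{1/2}),\qquad \Prob(G^c)\le h^{-2}\,\E\Lambda^6=O(h).
\]
The difference $\theta_k-kh$ is constant for $k\ge N$. So on $G$ we have
$|\theta_k-kh|\le\Lambda$ and $\bar\theta_k=\theta_k$ for all $k\le n$. Therefore
$\E\delta\le\E\Lambda+2T\,\Prob(G^c)=O(h^{1/2})$.

Now fix $\eta\in\mathbb T$ and split $\E|X_{\bar\theta_\eta}-Z_\eta|$ over three events.

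On $G^c$, use $\E X_{\bar\theta_\eta}^2=O(1)$ and $|Z_\eta|\le|x|+n\sqrt h$. The contribution is
$O(\Prob(G^c)^{1/2})+O(h^{-1/2})\,\Prob(G^c)=O(h^{1/2})$.

On $G\cap\{\eta\le N\}$, Lemma~\ref{lem:clock} gives $|X_{\bar\theta_\eta}-Z_\eta|\le h^{1/3}$.

On $G\cap\{\eta>N\}$, the point $Z_\eta=Z_N$ is within $2h^{1/3}$ of a finite barrier by (B2),
and $X_{\theta_N}$ is within $3h^{1/3}$ of the same barrier. With $\varsigma=\theta_{\eta\wedge N}$
we get, on this event,
\[
|X_{\bar\theta_\eta}-Z_\eta|\le2h^{1/3}+\sum_{b\in\{B,C\}\cap\mathbb R}
|X_{\theta_\eta}-b|\;\mathbb I_{\{|X_\varsigma-b|\le3h^{1/3}\}} .
\]
Since $\varsigma\le\theta_\eta\le\varsigma+T$ everywhere, Lemma~\ref{lem:barrier} below shows that
the right side has expectation $O(h^{1/3})$. This proves \eqref{hyp}.
\end{proof}

\subsection{Two estimates for the proof of Theorem \ref{thm:bin}}

The first lemma compares the walk with the diffusion until the walk is absorbed.

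\begin{lem}\label{lem:clock}
There is a random variable $\Lambda\ge0$ with $\E\Lambda^6=O(h^3)$ such that, on the event
$G=\{\Lambda<h^{1/3}\}$, we have $\theta_N<\zeta$ and
\[
|\theta_k-kh|\le\Lambda,\qquad|X_{\theta_k}-Z_k|\le\Lambda\qquad\text{for all }k\le N .
\]
\end{lem}

\begin{proof}
For $k<N$ put $c_k=h/(r_k^2-u_k^2)$. By \eqref{var}, $c_k=\sigma^{-2}(Z_k)+O(\sqrt h)$.
For $t\in[\theta_k,\theta_{k+1}]$ define a clock and an interpolated walk by
\begin{equation}\label{clock}
\begin{aligned}
S_t&=kh+c_k\big((U^k_t)^2-u_k^2\big),\\
\hat Z_t&=Z_k+\sqrt h\,\alpha_k\xi_k+(U^k_t-u_k)+\mu(Z_k)(S_t-kh).
\end{aligned}
\end{equation}
At $t=\theta_k$ these equal $kh$ and $Z_k+\sqrt h\,\alpha_k\xi_k$. At $t=\theta_{k+1}$ we have
$U^k_t=r_k\xi_{k+1}$, so they equal
\[
(k+1)h\qquad\text{and}\qquad Z_k+r_k\xi_{k+1}=Z_{k+1}+\sqrt h\,\alpha_{k+1}\xi_{k+1}.
\]
The pieces therefore join into continuous processes on $[0,\theta_N]$. Since
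$|U^k_t|\le r_k=O(\sqrt h)$, there is a constant $K$ such that
\begin{equation}\label{near}
S_t\le(k+1)h\le T,\qquad |\hat Z_t-Z_k|+|\hat Z_t-Z_{k+1}|\le K\sqrt h
\qquad\text{on }[\theta_k,\theta_{k+1}].
\end{equation}

Consider the error $e_t=(S_t-t,\ \hat Z_t-Y_t)$ up to the time $\lambda=\theta_N\wedge\zeta\wedge2T$.
On $[\theta_k,\theta_{k+1}]$, It\^o's formula gives
\[
dS_t=c_k\sigma^2(Y_t)\,dt+2c_kU^k_t\sigma(Y_t)\,dW_t,\qquad
d(\hat Z_t-Y_t)=\mu(Z_k)\,dS_t-\mu(Y_t)\,dt .
\]
Thus $de_t=\beta_t\,dt+\gamma_t\,dW_t$, where
\begin{align*}
\beta_t&=\big(c_k\sigma^2(Y_t)-1\big)\big(1,\ \mu(Z_k)\big)+\big(0,\ \mu(Z_k)-\mu(Y_t)\big),\\
\gamma_t&=2c_kU^k_t\sigma(Y_t)\big(1,\ \mu(Z_k)\big).
\end{align*}
For $t<\lambda$ both $Y_t$ and $Z_k$ lie in $(B,C)$, so Assumption~\ref{asm:bin} gives
$|\beta_t|=O(\sqrt h+|Y_t-Z_k|)$. By \eqref{near}, $|Y_t-Z_k|\le|e_t|+K\sqrt h$. After enlarging $K$,
\[
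|e_0|\le K\sqrt h,\qquad|\beta_t|\le K(\sqrt h+|e_t|),\qquad|\gamma_t|\le K\sqrt h
\qquad(t<\lambda).
\]
Gronwall's inequality, applied to each path, now yields
\[
\sup_{t\le\lambda}|e_t|\le e^{2KT}\Big(K(1+2T)\sqrt h+
\sup_{t\le\lambda}\Big|\int_0^t\gamma_s\,dW_s\Big|\Big).
\]
By the Burkholder--Davis--Gundy inequality, the last supremum has sixth moment at most a constant
times $\E(\int_0^\lambda|\gamma_s|^2ds)^3=O(h^3)$. Hence
$\Lambda:=K\sqrt h+\sup_{t\le\lambda}|e_t|$ satisfies $\E\Lambda^6=O(h^3)$.

On $G$, \eqref{near} shows that $Y_\lambda$ is within $h^{1/3}$ of some $Z_k$, so $\lambda<\zeta$
by (B1). It also shows that $\lambda\le S_\lambda+\Lambda\le T+h^{1/3}<2T$. Therefore
$\lambda=\theta_N$ on $G$. The stated bounds follow by evaluating $e$ at $\theta_k$ and using
\eqref{near} once more.
\end{proof}

The second lemma says that, on average, the absorbed diffusion stays near a barrier once it is there.

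\begin{lem}\label{lem:barrier}
Let $b\in\{B,C\}$ be finite. For finite stopping times with $\varsigma\le\tau\le\varsigma+T$,
\[
\E\big(|X_\tau-b|\;\big|\;\F_\varsigma\big)\le O(1)\,|X_\varsigma-b| .
\]
\end{lem}

\begin{proof}
Choose $\nu>0$ with $\frac12\underline\sigma^2\nu^2\ge\|\mu\|(1+\nu)$, and let
$g(y)=y+1-e^{-\nu y}$. For $y\ge0$ we have $y\le g(y)\le(1+\nu)y$ and
\[
\|\mu\|\,g'(y)+\tfrac12\underline\sigma^2g''(y)\le\|\mu\|(1-e^{-\nu y})\le\|\mu\|\,g(y).
\]
The process $|X_t-b|$ is either $X_t-B$ or $C-X_t$, and $g'>0>g''$. So It\^o's formula shows that
$e^{-\|\mu\|t}g(|X_t-b|)$ is a nonnegative supermartingale. Optional sampling gives the claim with
the constant $(1+\nu)e^{\|\mu\|T}$.
\end{proof}

\section{Proof of Theorem \ref{thm:tri}}\label{sec:4}

\begin{proof}
Apply Lemma~\ref{lem:comp} with $\theta_k=\vartheta_k$, $Z_k=X_{\vartheta_k}$ and $R=\infty$.
By \eqref{dp} we have $v=\tilde V_n$ and may take $\eta^*=\tilde\eta_n^*$. The second condition in
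\eqref{hyp} is trivial, so only the first needs proof.

Let $\Delta_k=\vartheta_{k+1}-\vartheta_k$. By \eqref{cal},
$\E(\Delta_k\mid\F_{\vartheta_k})=h+O(h^{3/2})$. On $[z-a,z+a]$ we have $\psi_z=O(h)$ and
$\psi_z'=O(\sqrt h)$, uniformly in $z$. Hence \eqref{dur} and the It\^o isometry give
\[
\E(\Delta_k^2\mid\F_{\vartheta_k})\le O(h^2)+O(h)\,\E(\Delta_k\mid\F_{\vartheta_k})=O(h^2).
\]
Both estimates also hold after absorption, when $\Delta_k=h$. The martingale
$D_k=\sum_{j<k}(\Delta_j-\E(\Delta_j\mid\F_{\vartheta_j}))$ therefore satisfies $\E D_n^2=O(h)$,
and $\vartheta_k-kh=D_k+O(\sqrt h)$. Doob's inequality gives
$\E\max_k|\vartheta_k-kh|=O(\sqrt h)$.
\end{proof}

\subsection{Remarks on the proofs}

\begin{rem}\label{rem:outside}
Theorem~\ref{thm:bin} needs no condition on the coefficients outside $(B,C)$. If
$\langle M\rangle_\infty=\infty$ fails, run \eqref{emb} with $M_{t\wedge\zeta}+W_t-W_{t\wedge\zeta}$
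in place of $M_t$. This martingale has infinite quadratic variation. Section~\ref{sec:3} applies
unchanged, because the dynamics of $U^k$ are used only up to time $\zeta$. On $G$ we have
$\theta_N<\zeta$, so the modified embedding coincides there with the original one. By \eqref{lip},
\eqref{inc} and the Cauchy--Schwarz inequality, two elements of $\mathcal T$ that agree on $G$ have
expected rewards within $O(\Prob(G^c)^{1/2})=O(\sqrt h)$ of each other. So the theorem also holds for
the original embedding, however the stopping time $\tau_n^*\in\mathcal T$ is defined when a step
fails to end.
\end{rem}

\begin{rem}
If $\sigma\equiv1$ and $\mu\equiv0$, then $u_k=0$, $r_k=\sqrt h$ and
$S_t=kh+(W_t-W_{\theta_k})^2$. The equation for the first coordinate of $e$ becomes
\[
kh-\theta_k=2\sum_{j<k}\int_{\theta_j}^{\theta_{j+1}}(W_t-W_{\theta_j})\,dW_t,\qquad k\le N,
\]
which is the classical formula mentioned in the introduction. In the general case the memory of the
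walk changes the starting point $u_k$ and the radius $r_k$, but the interval in \eqref{emb} stays
symmetric. This is why the pieces in \eqref{clock} still join exactly.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AKU}
S.~Ankirchner, T.~Kruse and M.~Urusov,
\emph{A functional limit theorem for coin tossing Markov chains}, arXiv:1902.06249.

\bibitem{BDG}
E.~Bayraktar, Y.~Dolinsky and J.~Guo,
\emph{Recombining tree approximations for optimal stopping for diffusions},
SIAM J. Financial Math., 9 (2018), pp.~602--633; arXiv:1610.00554.

\bibitem{DG}
Y.~Dolinsky and B.~Gottesman,
\emph{Numerical scheme for Dynkin games under model uncertainty}, arXiv:1707.00033.

\bibitem{Fu}
M.~Fukasawa, \emph{Discretization error of stochastic integrals}, arXiv:1004.2107.

\bibitem{FO}
M.~Fukasawa and J.~Ob\l\'oj,
\emph{Efficient discretisation of stochastic differential equations}, arXiv:1506.05680.

\bibitem{Go}
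B.~Gottesman Berdah,
\emph{Recombining tree approximations for game options in local volatility models}, arXiv:2007.02323.

\bibitem{GS}
U.~Gruber and M.~Schweizer,
\emph{A diffusion limit for generalized correlated random walks},
J. Appl. Probab., 43 (2006), pp.~60--73.

\bibitem{JP}
J.~Jacod and P.~Protter,
\emph{Asymptotic error distributions for the Euler method for stochastic differential equations},
Ann. Probab., 26 (1998), pp.~267--307.

\bibitem{Ki}
Y.~Kifer, \emph{Error estimates for binomial approximations of game options},
Ann. Appl. Probab., 16 (2006), pp.~984--1033.

\bibitem{LR}
D.~Lamberton and L.~C.~G.~Rogers, \emph{Optimal stopping and embedding},
J. Appl. Probab., 37 (2000), pp.~1143--1148.

\bibitem{PS}
G.~Peskir and A.~Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems},
Birkh\"auser, Basel, 2006.

\bibitem{RY}
D.~Revuz and M.~Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed.,
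Springer, Berlin, 1999.

\end{thebibliography}

\end{document}
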